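\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\Ce}{\check{C}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\chara}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
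\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Non-increasing depth functions of binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic zero, the depths of the ordinary and of the symbolic powers of a binomial edge ideal are non-increasing as soon as the graph has one non-isolated vertex whose neighbors have nested neighborhoods. This covers all Cohen-Macaulay binomial edge ideals, all graphs with a leaf, and all strongly chordal and chordal bipartite graphs. In particular, it answers in characteristic zero a question of Ene, Rinaldo and Terai.
\end{abstract}
\maketitle

\section{Introduction}
The binomial edge ideal $J_G$ of a simple graph $G$ on $[n]$, defined in \cite{HHHKR} and \cite{Oh}, is generated by the $2$-minors of a generic $2\times n$ matrix that are indexed by the edges of $G$. Its depth has been studied extensively, but little is known about how the depth changes along the powers of $J_G$.

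The depth function $k\mapsto\depth S/I^k$ of a graded ideal $I$ in a polynomial ring $S$ is eventually constant \cite{Br}. Apart from this it can be arbitrary, as conjectured in \cite{HH} and proved in \cite{HNTT2}. So one asks for which families of ideals it is non-increasing. For monomial edge ideals, the associated primes of the powers form an ascending chain \cite{MMV}, and the depth function was shown to be non-increasing first for graphs with a leaf \cite[Theorem 5.1]{CHHKTT} and very recently for all graphs \cite{WL}.

For binomial edge ideals the problem was raised by Ene, Rinaldo and Terai \cite{ERT}. They computed the depth function when $G$ is closed and $J_G$ is Cohen-Macaulay, found it to be non-increasing, and asked whether this is so for every closed graph \cite[Section 5]{ERT}. They also proved that $J_G$ has the strong persistence property when $G$ is closed. Later the depth function was determined for complete bipartite graphs \cite{WT}, for complete multipartite graphs \cite{WLW}, and for cycles and certain forests \cite{NS}. In all these cases monotonicity is read off from an explicit formula.

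Our main result, Theorem \ref{thm:main}, needs no formula, and its hypothesis concerns a single vertex. It says that in characteristic zero both $\depth S/J_G^k$ and $\depth S/J_G^{(k)}$ are non-increasing in $k$ whenever $G$ has a non-isolated quasi-simple vertex in the sense of Dragan \cite{Dr}. The rest of the graph is arbitrary. We do not decide whether monotonicity holds for every graph, or in positive characteristic.

In Section \ref{sec:local}, we show that for every graph and every field the depth is non-increasing locally away from the origin. Hence an increase of the depth can only be caused by a local cohomology module of finite length.

The tool for such modules is introduced in Section \ref{sec:cayley}. It is Cayley's operator $\Omega$ attached to an edge, which together with the binomial of that edge generates a classical action of $\mathfrak{sl}_2$ (see \cite{Ho}). A second order operator usually sends $J_G^{k+1}$ only into $J_G^{k-1}$. We observe that for a simplicial edge it sends $J_G^{k+1}$ into $J_G^k$. Letting differential operators act on \v{C}ech complexes, as in \cite{Ly}, we obtain an action of $\mathfrak{sl}_2$ on the direct sum of the local cohomology modules of all the rings $S/J_G^k$. The strong persistence property is a first consequence.

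In Section \ref{sec:main}, we prove the main theorem. An increase of the depth produces a cohomology class which is killed by all variables, all partial derivatives and all edge binomials. The action of $\mathfrak{sl}_2$ forces this class to have degree $-1$ at the quasi-simple vertex and at its smallest neighbor. A residue map then lets us delete the neighbors one at a time, until the vertex is isolated and no such class can exist.

In Section \ref{sec:classes}, we apply the theorem to graphs with a leaf, to strongly chordal graphs, which include closed, interval and block graphs, and to chordal bipartite graphs. Using the accessibility theorem of \cite{BMS}, we also apply it to all Cohen-Macaulay binomial edge ideals. In the last section we show that powers of a binomial edge ideal can have depth zero, and we pose two questions.

\section{Localization for arbitrary graphs}\label{sec:local}
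We begin by fixing notation. Let $G$ be a simple graph on $[n]$. We write $N(v)$ for the set of neighbors of a vertex $v$, and $N[v]=N(v)\cup\{v\}$. For a set $T$ of vertices, $G\setminus T$ is the subgraph induced on the remaining vertices. Let $\K$ be a field, $S=\K[x_1,\dots,x_n,y_1,\dots,y_n]$, and $\mm$ the graded maximal ideal of $S$. We put $f_{ij}=x_iy_j-x_jy_i$ for all $i,j$, so that
\[
J_G=(f_{ij}:\{i,j\}\in E(G)).
\]
This is a radical ideal \cite[Corollary 2.2]{HHHKR}. It is homogeneous for the $\mathbb{Z}^n$-grading in which $x_v$ and $y_v$ have degree the $v$-th unit vector. The word homogeneous refers to this grading unless stated otherwise. The $v$-th coordinate of the degree of a homogeneous element $\eta$ is its \emph{$v$-degree}, written $\deg_v\eta$.

We treat ordinary and symbolic powers together. Thus $J_k(G)$ stands either for $J_G^k$ for all $G$ and $k\geq1$, or for $J_G^{(k)}$ for all $G$ and $k\geq 1$, and $J_k(G)=S$ for $k\leq0$. We set
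\[
M_k(G)=S/J_k(G),\qquad H^t_k(G)=H^t_\mm(M_k(G)),
\]
and we omit $G$ when it is clear. For an induced subgraph, these modules are formed over the polynomial ring in the variables of its own vertices. Both kinds of powers are compatible with induced subgraphs: $J_k(G\setminus T)$ is the intersection of $J_k(G)$ with the polynomial ring of $G\setminus T$ (see \cite[Lemma 2.5]{NS}). Equivalently,
\begin{equation}\label{eq:restrict}
M_k(G\setminus T)\text{ is the part of }M_k(G)\text{ of $v$-degree $0$ for all }v\in T.
\end{equation}

Away from the origin, $J_G$ is the sum of an ideal and a new variable. This gives the next lemma, which is an elementary case of the theory of powers of sums of ideals \cite{HTT,HNTT1}.

\begin{lemma}\label{lem:local}
Let $w$ be a non-isolated vertex, $z\in\{x_w,y_w\}$ and $1\leq l\leq k$.
\begin{enumerate}
\item If $\fc\supseteq J_G$ is an ideal and $H^t_\fc((M_k)_z)=0$, then $H^t_\fc((M_l)_z)=0$.
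\item If $\pp\supseteq J_G$ is a prime ideal and $z\notin\pp$, then $\depth(M_k)_\pp\leq\depth(M_l)_\pp$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry we may take $z=x_w$. Choose $a\in N(w)$ and put $\zeta=f_{wa}/x_w=y_a-x_ay_w/x_w$. Let $R$ be the $\K$-algebra generated by $x_w^{-1}$ and all the variables except $y_a$. Then $S_z=R[\zeta]$ is a polynomial ring over $R$, and $J_GS_z=(I,\zeta)$ for a radical ideal $I$ of $R$. Let $I_j$ be the ordinary, respectively symbolic, $j$-th power of $I$, with $I_j=R$ for $j\leq 0$. Then $J_kS_z=\bigoplus_{j\geq0}I_{k-j}\zeta^j$. This is clear for ordinary powers, and for symbolic powers it is a special case of the binomial expansion of \cite{HNTT1}. Therefore
\[
(M_k)_z\cong R/I_1\oplus\cdots\oplus R/I_k
\]
as $R$-modules, and $(M_l)_z$ is a direct summand of $(M_k)_z$ over $R$.

An ideal of $S_z$ containing $J_G$ has the form $(\qq,\zeta)$ with $\qq\subseteq R$. Since $\zeta$ is nilpotent on our modules, their local cohomology with support in $(\qq,\zeta)$ is their local cohomology over $R$ with support in $\qq$. This proves (1). If $\qq$ is prime, localizing these cohomology modules at $\qq$ proves (2).
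\end{proof}

\begin{proposition}\label{prop:arbitrary}
Let $G$ be a graph without isolated vertices, and let $k\geq1$.
\begin{enumerate}
\item $\Ass(S/J_G^k)\setminus\{\mm\}\subseteq\Ass(S/J_G^{k+1})$.
\item If $\depth M_{k+1}>\depth M_k=i$, then $H^i_k$ has finite length.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma \ref{lem:local}(2) applies to every prime $\pp\neq\mm$ containing $J_G$, which gives (1). If $H^i_k$ does not have finite length, then by local duality $\Ext^{2n-i}_S(M_k,S)_\pp\neq0$ for some such $\pp$. By the Auslander-Buchsbaum formula and Lemma \ref{lem:local}(2),
\[
\pd M_{k+1}\geq\pd(M_{k+1})_\pp\geq\pd(M_k)_\pp\geq 2n-i.
\]
Hence $\depth M_{k+1}\leq i$.
\end{proof}

\begin{remark}
The depth is often attained by a module of finite length. If $G$ is complete with $n\geq 3$ and $k\geq2$, then $\depth S/J_G^k=3$ (see \cite{ERT}). The module $H^3_\mm(S/J_G^k)$ has finite length, because $J_G$ defines a variety of dimension $n+1>3$ which is smooth away from the origin.
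\end{remark}

\section{Simplicial edges and the Cayley operator}\label{sec:cayley}
In this section we construct the operators used in the rest of the paper. We view $\bigoplus_kM_k$ and $\bigoplus_kH^t_k$ as graded by $k$, and we call $k$ the \emph{level}. Multiplication by a variable preserves the level. We shall also use
\begin{itemize}
\item the natural surjection $\pi\colon M_k\to M_{k-1}$;
\item for each variable $z$, the partial derivative $\partial_z\colon M_k\to M_{k-1}$;
\item for each edge $\{a,b\}$, the map $F_{ab}\colon M_k\to M_{k+1}$ given by multiplication by $f_{ab}$.
\end{itemize}
The derivative is well defined by the Leibniz rule, applied for symbolic powers after localizing at the minimal primes of $J_G$. These maps are defined in the same way on $(M_k)_g$ for every monomial $g$, and they commute with the localization maps. So they act on the \v{C}ech complex $\Ce(\fa;M_k)$ on the generators of any ideal $\fa$ generated by variables, and in particular on $\bigoplus_kH^t_k$. The map $\pi$ commutes with all of them, and
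\begin{equation}\label{eq:first}
[\partial_z,z]=\pi,\qquad [\partial_z,z']=0\ \text{ for }z'\neq z,\qquad [\partial_z,F_{ab}]=\frac{\partial f_{ab}}{\partial z}.
\end{equation}
The right side of the last relation is multiplication by a linear form.

\begin{definition}[see \cite{Dr}]
An edge $\{u,v\}$ of $G$ is \emph{simplicial} if any two distinct vertices $a\in N(u)\setminus\{v\}$ and $b\in N(v)\setminus\{u\}$ are adjacent.
\end{definition}

The \emph{Cayley operator} of the edge $\{u,v\}$ is
\[
\Omega=\partial_{x_u}\partial_{y_v}-\partial_{x_v}\partial_{y_u}.
\]

\begin{lemma}\label{lem:omega}
Let $\{u,v\}$ be a simplicial edge. Then $\Omega(J_{k+1}S_g)\subseteq J_kS_g$ for every $k$ and every monomial $g$.
\end{lemma}
\begin{proof}
For rational functions $p,q$ we have $\Omega(pq)=\Omega(p)q+p\,\Omega(q)+B(p,q)$, where
\[
B(p,q)=\partial_{x_u}p\,\partial_{y_v}q+\partial_{y_v}p\,\partial_{x_u}q-\partial_{x_v}p\,\partial_{y_u}q-\partial_{y_u}p\,\partial_{x_v}q.
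\]
A direct computation gives
\begin{equation}\label{eq:B}
\Omega(f_{uv})=2,\qquad B(f_{uv},q)=(\deg_uq+\deg_vq)\,q,\qquad B(f_{ua},f_{vb})=f_{ab},
\end{equation}
for homogeneous $q$ and $a,b\notin\{u,v\}$. Moreover $B(p,q)=0$ if $p$ and $q$ are both free of $x_u,y_u$, or both free of $x_v,y_v$. Since the edge is simplicial and $f_{aa}=0$, it follows that $B(p,q)\in J_G$ whenever $p$ and $q$ are edge binomials of $G$.

Let $A$ be a localization of $S$, let $q_0\in A$, and let $q_1,\dots,q_{k+1}$ be edge binomials. Then
\[
\Omega(q_0q_1\cdots q_{k+1})=\sum_{r}\Omega(q_r)\prod_{t\neq r}q_t+\sum_{r<s}B(q_r,q_s)\prod_{t\neq r,s}q_t .
\]
The terms with $1\leq r<s$ contain $k-1$ edge binomials and the factor $B(q_r,q_s)\in J_G$. All other terms contain at least $k$ edge binomials. Hence $\Omega(J_G^{k+1}A)\subseteq J_G^kA$. For ordinary powers we take $A=S_g$. For symbolic powers we take $A=S_\pp$, where $\pp$ runs over the minimal primes of $J_G$ not containing $g$.
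\end{proof}

Thus, for a simplicial edge, $\Omega$ acts on $\bigoplus_kM_k$ and on $\bigoplus_kH^t_k$, and it lowers the level, the $u$-degree and the $v$-degree by one each. It commutes with the partial derivatives, and for each variable $z$ the commutator $[\Omega,z]$ is zero or, up to sign, a partial derivative. By \eqref{eq:B}, for homogeneous $\eta$ we have
\begin{equation}\label{eq:sl2}
[\Omega,F_{uv}]\,\eta=h(\eta)\,\eta,\qquad\text{where } h(\eta)=\deg_u\eta+\deg_v\eta+2.
\end{equation}
The next lemma is the usual highest weight computation for $\mathfrak{sl}_2$. It is the only place where we use the characteristic.

\begin{lemma}\label{lem:sl2}
Let $\chara\K=0$ and let $\{u,v\}$ be a simplicial edge. Let $\eta\neq0$ be a homogeneous element of $M_k$ or of $H^t_k$ with $F_{uv}\eta=0$, and put $h=h(\eta)$. Then $h\geq0$ and $\eta'=\Omega^h\eta$ is non-zero. Moreover,
\[
\deg_u\eta'=-\deg_v\eta-2,\qquad \deg_v\eta'=-\deg_u\eta-2.
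\]
\end{lemma}
\begin{proof}
We have $h(\Omega^s\eta)=h-2s$. By \eqref{eq:sl2} and induction on $s\geq 0$,
\[
F_{uv}\,\Omega^{s+1}\eta=-(s+1)(h-s)\,\Omega^s\eta .
\]
Since the modules of level at most $0$ vanish, there is a largest $s$ with $\Omega^s\eta\neq0$. For this $s$ the left side is zero, so $h=s$. The formulas for the degrees follow from the definition of $h$.
\end{proof}

Recall that an ideal $I$ has the \emph{strong persistence property} if $I^{k+1}:I=I^k$ for all $k\geq1$, see \cite{HQ}.

\begin{theorem}\label{thm:strong}
Let $\chara\K=0$ and let $G$ have a simplicial edge $\{u,v\}$. Then $J_G^{k+1}:f_{uv}=J_G^k$ for all $k\geq 1$. In particular, $J_G$ has the strong persistence property, and $\Ass(S/J_G^k)\subseteq\Ass(S/J_G^{k+1})$.
\end{theorem}
\begin{proof}
If $F_{uv}\colon M_k\to M_{k+1}$ killed a non-zero homogeneous element $\eta$, then Lemma \ref{lem:sl2} would give a non-zero element of some $M_l$ of negative $u$-degree. So this $S$-linear map is injective.
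\end{proof}

Local cohomology does have components of negative degree, so this argument does not show that $F_{uv}$ is injective on $H^t_k$. We will apply Lemma \ref{lem:sl2} to the following classes instead.

\begin{definition}
A non-zero homogeneous element of $H^t_k(G)$ is \emph{inert} if it is killed by all the variables, by all the partial derivatives, and by $F_{ab}$ for all edges $\{a,b\}$ of $G$.
\end{definition}

\begin{lemma}\label{lem:inert}
\begin{enumerate}
\item If $H^i_k\neq0$ and $H^i_{k+1}=0$, then $H^i_l$ contains an inert element for some $l\leq k$.
\item If the element $\eta\in H^t_k$ in Lemma \ref{lem:sl2} is inert, then $\mm\eta'=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Z_l$ be the graded subspace of $H^i_l$ killed by all the variables and all the $F_{ab}$. Then $Z_k$ is the socle of $H^i_k$, so $Z_k\neq0$. Choose the least $l$ with $Z_l\neq0$. We have $\pi Z_l\subseteq Z_{l-1}=0$. By \eqref{eq:first} it follows that $\partial_zZ_l\subseteq Z_{l-1}=0$ for every variable $z$. So every non-zero homogeneous element of $Z_l$ is inert.

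(2) For a variable $z$ and $s\geq1$ we have $z\,\Omega^s\eta=\Omega^s z\eta-s\,\Omega^{s-1}[\Omega,z]\eta=0$.
\end{proof}

\section{Graphs with a quasi-simple vertex}\label{sec:main}
The aim of this section is to prove the main theorem. We first recall its graph-theoretic hypothesis.

\begin{definition}[see \cite{Dr}]\label{def:qs}
A vertex $u$ is \emph{quasi-simple} if its neighbors can be ordered as $a_1,\dots,a_r$ so that $N(a_s)\subseteq N[a_t]$ for all $s<t$.
\end{definition}

It is immediate that, with this ordering,
\begin{equation}\label{eq:simplicial}
\{u,a_{j+1}\}\text{ is a simplicial edge of }G\setminus\{a_1,\dots,a_j\}\quad\text{for }0\leq j<r.
\end{equation}

In the next two lemmas $G$ and $\K$ are arbitrary, and $k\geq 1$ and $i$ are integers such that
\begin{equation}\label{eq:hyp}
\depth M_l(G)\geq i\ \text{ for }1\leq l\leq k,\qquad \depth M_{k+1}(G)>i.
\end{equation}
For a set $T$ of vertices, let $\fa_T$ be the ideal of $S$ generated by the variables of the vertices outside $T$. By \eqref{eq:restrict}, $H^t_l(G\setminus T)$ is the part of $H^t_{\fa_T}(M_l(G))$ of $v$-degree $0$ for all $v\in T$.

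\begin{lemma}\label{lem:negative}
Assume \eqref{eq:hyp}. Let $w$ be a non-isolated vertex, let $T\subseteq N(w)$ have $j$ elements, and let $l\leq k+1$.
\begin{enumerate}
\item For $t<i-j$, the module $H^t_{\fa_T}(M_l)$ vanishes in negative $w$-degrees.
\item If a non-zero homogeneous element of $H^{i-j}_{\fa_T}(M_l)$ is killed by $x_w$ and $y_w$, then its $w$-degree is at least $-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The prime ideal $\pp=\fa_{\{w\}}$ contains $J_G$, and $\dim S/\pp=2$. Hence
\[
\grade(\pp,M_{k+1})\geq\depth M_{k+1}-2\geq i-1.
\]
Put $L=(M_l)_{x_w}$. By Lemma \ref{lem:local}(1), $H^t_\pp(L)=0$ for $t<i-1$.

Let $\fn=\fa_{T\cup\{w\}}$. For $v\in T$, the element $y_v-x_vy_w/x_w$ lies in $J_GS_{x_w}$, so it is nilpotent on $L$. Therefore the local cohomology of $L$ with support in $\pp$ is the one with support in $\fn+(x_v:v\in T)$. We remove the generators $x_v$ one at a time. If $v\in T$ and $\fb$ is generated by variables of vertices other than $v$, there is an exact sequence
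\[
H^t_{\fb+(x_v)}(L)\longrightarrow H^t_\fb(L)\longrightarrow H^t_\fb(L)_{x_v}\longrightarrow H^{t+1}_{\fb+(x_v)}(L).
\]
When both outer terms vanish, $x_v$ acts bijectively on $H^t_\fb(L)$. This module lives in non-negative $v$-degrees, so it is then zero. After $j$ steps we obtain
\[
H^t_\fn((M_l)_{x_w})=0\qquad\text{for }t<g:=i-j-1.
\]
The same holds for $(M_l)_{y_w}$ by symmetry, and for $(M_l)_{x_wy_w}$ by localization.

Now $\Ce(\fa_T;M_l)$ is the total complex of
\[
\Ce(\fn;M_l)\longrightarrow\Ce(\fn;(M_l)_{x_w})\oplus\Ce(\fn;(M_l)_{y_w})\longrightarrow\Ce(\fn;(M_l)_{x_wy_w}).
\]
In negative $w$-degrees the first term is zero, and the other two have no cohomology below degree $g$. So in negative $w$-degrees the total complex has no cohomology in degrees at most $g$, which is (1). For the same reason, in these degrees $H^{g+1}_{\fa_T}(M_l)$ embeds in
\[
H^g_\fn((M_l)_{x_w})\oplus H^g_\fn((M_l)_{y_w}).
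\]
On elements of $w$-degree at most $-2$, this embedding commutes with multiplication by $x_w$ and $y_w$. Since $x_w$ is injective on the first summand and $y_w$ on the second, (2) follows.
\end{proof}

The following lemma passes an inert class to a smaller graph by taking a residue.

\begin{lemma}\label{lem:residue}
Assume \eqref{eq:hyp}. Let $u$ be a non-isolated vertex and let $T\subseteq N(u)$ have $j$ elements. Let $l\leq k$, and let $\eta\in H^i_l(G)$ be inert with $\deg_v\eta=-1$ for all $v\in T\cup\{u\}$. Then there is an inert element $\sigma\in H^{i-j}_l(G\setminus T)$ with $\deg_v\sigma=\deg_v\eta$ for all $v\notin T$.
\end{lemma}
\begin{proof}
Let $K^\bullet$ be the cohomological Koszul complex on the set of variables $X=\{x_v,y_v:v\in T\}$, graded so that $K^0=S$ and the differential has degree zero. Thus $K^c=\bigoplus_Y S(\deg Y)$, where $Y$ runs over the $c$-element subsets of $X$ and $\deg Y$ is the sum of the degrees of the variables in $Y$. For $m\leq k+1$ put
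\[
D_m=K^\bullet\otimes\Ce(\fa_T;M_m).
\]
The variables of $G\setminus T$, the corresponding partial derivatives, and the maps $F_{ab}$ with $\{a,b\}\in E(G\setminus T)$ commute with the variables in $X$. So they induce maps between the complexes $D_m$, and they commute with all the maps constructed below.

The kernel of the projection $\Ce(\mm;M_m)\to\Ce(\fa_T;M_m)$ consists of modules on which some variable of $X$ is invertible. It becomes exact after tensoring with $K^\bullet$. Hence $D_m$ is quasi-isomorphic to $K^\bullet\otimes\Ce(\mm;M_m)$. By \eqref{eq:hyp}, $H^t_m(G)=0$ for $t<i$, and therefore
\[
H^i(D_m)\cong\{\xi\in H^i_m(G): z\xi=0\text{ for all }z\in X\}.
\]
In this way we regard $\eta$ as an element of $H^i(D_l)$.

Let $D'_m$ be the part of $D_m$ of $v$-degree $-1$ for all $v\in T$. The complex $\Ce(\fa_T;M_m)$ has only non-negative $v$-degrees for $v\in T$. So a subset $Y$ contributes to $D'_m$ only if it contains $x_v$ or $y_v$ for each $v\in T$. The lowest Koszul degree that occurs is thus $j$. The terms of Koszul degree greater than $j$ form a subcomplex $D''_m$. By \eqref{eq:restrict}, the quotient $D'_m/D''_m$ is the direct sum of $2^j$ copies of the \v{C}ech complex of $M_m(G\setminus T)$, shifted by $j$. We obtain an exact sequence
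\[
H^i(D''_m)\longrightarrow H^i(D'_m)\overset{\rho}{\longrightarrow}H^{i-j}_m(G\setminus T)^{\oplus 2^j}.
\]
Filtering $D''_m$ by the Koszul degree, we see that $H^i(D''_m)$ is built from subquotients of direct sums of the modules $H^{i-c}_{\fa_T}(M_m)$ with $c>j$, with no shift in the $u$-degree. By Lemma \ref{lem:negative}(1) it vanishes in negative $u$-degrees. Hence $\rho(\eta)\neq0$.

Let $\sigma$ be a non-zero component of $\rho(\eta)$. The map $\rho$ preserves the degrees outside $T$. It is defined at the levels $l-1$, $l$ and $l+1$, and it commutes with the operators listed above. So $\sigma$ is inert.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\chara\K=0$, and let $G$ be a graph with a non-isolated quasi-simple vertex. Then for all $k\geq1$,
\[
\depth S/J_G^{k+1}\leq\depth S/J_G^{k}\qquad\text{and}\qquad\depth S/J_G^{(k+1)}\leq\depth S/J_G^{(k)}.
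\]
\end{theorem}
\begin{proof}
Suppose not, and let $k$ be the least integer with $\depth M_{k+1}>\depth M_k$. Then \eqref{eq:hyp} holds with $i=\depth M_k$. By Lemma \ref{lem:inert}(1), there is an inert element $\eta\in H^i_l(G)$ with $l\leq k$. Let $u$ be the quasi-simple vertex, with neighbors $a_1,\dots,a_r$ ordered as in Definition \ref{def:qs}.

\medskip
\noindent\emph{Claim:} $\deg_u\eta=\deg_{a_1}\eta=\dots=\deg_{a_r}\eta=-1$.

\noindent\emph{Proof of the claim:}
By \eqref{eq:simplicial}, the edge $\{u,a_1\}$ is simplicial in $G$. Lemmas \ref{lem:sl2} and \ref{lem:inert}(2) give a non-zero socle element $\eta'\in H^i_{l'}(G)$, with $l'\leq l$, whose $u$-degree is $-\deg_{a_1}\eta-2$ and whose $a_1$-degree is $-\deg_u\eta-2$. We apply Lemma \ref{lem:negative}(2) with $T=\emptyset$, for $w=u$ and for $w=a_1$, to both $\eta$ and $\eta'$. It shows that the four numbers
\[
\deg_u\eta,\qquad\deg_{a_1}\eta,\qquad-\deg_{a_1}\eta-2,\qquad-\deg_u\eta-2
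\]
are all at least $-1$. Hence $\deg_u\eta=\deg_{a_1}\eta=-1$.

Now let $1\leq j<r$, and assume that $\eta$ has degree $-1$ at $u$ and at each vertex of $T=\{a_1,\dots,a_j\}$. Put $a=a_{j+1}$. By Lemma \ref{lem:residue}, there is an inert element $\sigma\in H^{i-j}_l(G\setminus T)$ with $\deg_u\sigma=-1$ and $\deg_a\sigma=\deg_a\eta$. By \eqref{eq:simplicial}, we may apply Lemmas \ref{lem:sl2} and \ref{lem:inert}(2) to $\sigma$ and the edge $\{u,a\}$ of $G\setminus T$. They give
\[
h(\sigma)=\deg_a\eta+1\geq0,
\]
together with a non-zero socle element of $H^{i-j}_{l'}(G\setminus T)$, with $l'\leq l$, of $u$-degree $-\deg_a\eta-2$. This module is a part of $H^{i-j}_{\fa_T}(M_{l'}(G))$. So Lemma \ref{lem:negative}(2) with $w=u$ yields $-\deg_a\eta-2\geq-1$. Hence $\deg_a\eta=-1$, and the claim follows by induction on $j$.

\medskip
Finally, Lemma \ref{lem:residue} with $T=N(u)$ gives a non-zero element of $H^{i-r}_l(G\setminus T)$ of $u$-degree $-1$. But $u$ is isolated in $G\setminus T$, so
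\[
M_l(G\setminus T)=M_l(G\setminus N[u])\otimes_\K\K[x_u,y_u].
\]
The local cohomology of $\K[x_u,y_u]$ lives in degrees at most $-2$. By the K\"unneth formula, $H^{i-r}_l(G\setminus T)$ vanishes in $u$-degree $-1$, a contradiction.
\end{proof}

\section{Cohen-Macaulay, strongly chordal and chordal bipartite graphs}\label{sec:classes}
Here we identify classes of graphs to which Theorems \ref{thm:strong} and \ref{thm:main} apply. A vertex $u$ is \emph{simple} if the sets $N[w]$ with $w\in N[u]$ are totally ordered by inclusion. Simple vertices are quasi-simple. By a theorem of Farber \cite{Fa}, a graph is strongly chordal if and only if each of its non-empty induced subgraphs has a simple vertex. Closed graphs, interval graphs and block graphs are strongly chordal. The graphs all of whose non-empty induced subgraphs have a quasi-simple vertex are the \emph{strongly orderable} graphs of \cite{Dr}, and they include the chordal bipartite graphs.

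For the Cohen-Macaulay case we use cut sets. A set $T$ of vertices is a \emph{cut set} if each of its elements is adjacent to at least two connected components of $G\setminus T$. The cut sets form an \emph{accessible set system} if every non-empty cut set $T$ has an element $t$ such that $T\setminus\{t\}$ is a cut set. We need the following part of a result of Bolognini, Macchia and Strazzanti.

\begin{theorem}[{\cite[Theorem 3.5]{BMS}}]\label{thm:bms}
If $S/J_G$ is Cohen-Macaulay, then the cut sets of $G$ form an accessible set system.
\end{theorem}

The proof of the next lemma shows that an end block of such a graph is a cone over a graph of the same kind. Closely related facts on cut vertices and cones appear in \cite[Section 4]{BMS}.

\begin{lemma}\label{lem:accessible}
Let $G$ be a connected graph whose cut sets form an accessible set system. Then $G$ has a simple vertex.
\end{lemma}
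\begin{proof}
We use induction on the number of vertices. In a complete graph every vertex is simple, so let $G$ be non-complete. An inclusion-minimal set of vertices separating two non-adjacent vertices is a non-empty cut set. By accessibility, every non-empty cut set contains a cut vertex. So we can choose a cut vertex $v$ and a component $H$ of $G\setminus\{v\}$ with as few vertices as possible.

The graph $H$ contains no cut vertex $w$ of $G$, for otherwise a component of $G\setminus\{w\}$ avoiding $v$ would be properly contained in $H$. Hence $H$ contains no non-empty cut set of $G$. It follows that $v$ is adjacent to every vertex $z$ of $H$, since a minimal set separating $z$ from $v$ would be a non-empty cut set inside $H$.

Let $W$ be a non-empty cut set of $H$. Then $W\cup\{v\}$ is a cut set of $G$, so it remains a cut set after the removal of some element $t$. We have $t\neq v$, because $W$ is not a cut set of $G$. Hence $W\setminus\{t\}$ is a cut set of $H$. By induction, $H$ has a simple vertex $u$. For every vertex $w$ of $H$ we have $N_G[w]=N_H[w]\cup\{v\}\subseteq N_G[v]$. Therefore $u$ is simple in $G$.
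\end{proof}

\begin{corollary}\label{cor:classes}
Let $\chara\K=0$ and let $G$ be a graph with at least one edge. Assume that one of the following holds:
\begin{enumerate}
\item $S/J_G$ is Cohen-Macaulay;
\item $G$ has a leaf;
\item $G$ is strongly orderable, for instance closed, interval, strongly chordal or chordal bipartite.
\end{enumerate}
Then the functions $k\mapsto\depth S/J_G^k$ and $k\mapsto\depth S/J_G^{(k)}$ are non-increasing, and $J_G$ has the strong persistence property.
\end{corollary}
\begin{proof}
By \eqref{eq:simplicial} and Theorems \ref{thm:strong} and \ref{thm:main}, it suffices to find a non-isolated quasi-simple vertex. A leaf is such a vertex. In the other two cases, take a connected component of $G$ with at least one edge. In case (3) it has a quasi-simple vertex by definition. In case (1) its cut sets form an accessible set system by Theorem \ref{thm:bms}, so it has a simple vertex by Lemma \ref{lem:accessible}.
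\end{proof}

For closed graphs, Corollary \ref{cor:classes} gives in characteristic zero the answer expected in \cite{ERT}.

\section{Powers of depth zero}\label{sec:example}
Proposition \ref{prop:arbitrary}(1) leaves out the maximal ideal. In this section we show that $\mm$ can indeed be associated to a power of $J_G$.

\begin{proposition}
Let $\K$ be any field, and let $G$ be the prism formed by the triangles $\{1,2,3\}$ and $\{4,5,6\}$ and the edges $\{1,4\}$, $\{2,5\}$, $\{3,6\}$. Then $\depth S/J_G^k=0$ for all large $k$.
\end{proposition}
\begin{proof}
Let $A$ be the $\K$-algebra generated by the edge binomials, $L_0$ its fraction field, and $L$ the field generated over $\K$ by all the $f_{ij}$. Put $\vv_i=(x_i,y_i)$ and write
\[
\vv_3=a\vv_1+b\vv_2,\quad \vv_4=\alpha\vv_1+\beta\vv_2,\quad \vv_5=\gamma\vv_1+\delta\vv_2,\quad \vv_6=c\vv_4+d\vv_5 .
\]
The elements $f_{12},a,b,c,d,\alpha,\beta,\gamma,\delta$ are algebraically independent and generate $L$. We have
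\begin{gather*}
f_{13}=bf_{12},\quad f_{23}=-af_{12},\quad f_{14}=\beta f_{12},\quad f_{25}=-\gamma f_{12},\quad f_{45}=(\alpha\delta-\beta\gamma)f_{12},\\
f_{46}=df_{45},\quad f_{56}=-cf_{45},\quad f_{36}=(ac\beta-bd\gamma+ad\delta-bc\alpha)f_{12}.
\end{gather*}
Hence $L_0=\K(f_{12},a,b,c,d,\beta,\gamma,\alpha\delta,ad\delta-bc\alpha)$. So $\alpha$ satisfies a quadratic equation over $L_0$, and $L=L_0+L_0\alpha=L_0+L_0\delta$. The automorphism of $L$ that exchanges $ad\delta$ with $-bc\alpha$ and fixes the other seven generators is the identity on $L_0$. Thus $\alpha\notin L_0$, and so $f_{24}=-\alpha f_{12}\notin L_0$.

The $L_0$-span of $\vv_1,\dots,\vv_6$ contains $\vv_1,\vv_2,\alpha\vv_1$ and $\delta\vv_2$. It therefore equals $L\vv_1+L\vv_2$, and it contains $f_{24}\vv_i$ for every $i$. Clearing denominators and taking a component for the standard grading, we find a non-zero form $g\in A$, of degree $2(k-1)$ say, such that
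\[
gf_{24}\vv_i\in A\vv_1+\dots+A\vv_6\qquad\text{for }1\leq i\leq6 .
\]
The coefficients can be taken to be forms of degree $2k$, so $\mm\,gf_{24}\subseteq J_G^k$. On the other hand $gf_{24}\notin J_G^k$, because the forms of degree $2k$ in $J_G^k$ lie in $A$. Hence $\mm\in\Ass(S/J_G^k)$. Replacing $g$ by $gf_{12}^s$ gives the same conclusion for the exponent $k+s$.
\end{proof}

The prism has no simplicial edge. Neither has the $3$-sun, which is the smallest chordal graph that is not strongly chordal. For such graphs our method gives only Proposition \ref{prop:arbitrary}, and we leave the following two questions open.

\begin{question}
Is the depth function of $J_G$ non-increasing for every graph $G$, or at least for every chordal graph?
\end{question}

\begin{question}
Do Theorems \ref{thm:strong} and \ref{thm:main} hold in positive characteristic?
\end{question}

\begin{thebibliography}{99}

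\bibitem{NS} M. Amalore Nambi and S. Selvaraja, \emph{Symbolic powers of binomial edge ideals via $d$-sequences}, arXiv:2612.04627.

\bibitem{BMS} D. Bolognini, A. Macchia and F. Strazzanti, \emph{Cohen-Macaulay binomial edge ideals and accessible graphs}, J. Algebraic Combin. 55 (2022), 1139--1170.

\bibitem{Br} M. Brodmann, \emph{The asymptotic nature of the analytic spread}, Math. Proc. Cambridge Philos. Soc. 86 (1979), 35--39.

\bibitem{CHHKTT} G. Caviglia, H. T. H\`a, J. Herzog, M. Kummini, N. Terai and N. V. Trung, \emph{Depth and regularity modulo a principal ideal}, J. Algebraic Combin. 49 (2019), 1--20.

\bibitem{Dr} F. F. Dragan, \emph{Strongly orderable graphs. A common generalization of strongly chordal and chordal bipartite graphs}, Discrete Appl. Math. 99 (2000), 427--442.

\bibitem{ERT} V. Ene, G. Rinaldo and N. Terai, \emph{Powers of binomial edge ideals with quadratic Gr\"obner bases}, Nagoya Math. J. 246 (2022), 233--255.

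\bibitem{Fa} M. Farber, \emph{Characterizations of strongly chordal graphs}, Discrete Math. 43 (1983), 173--189.

\bibitem{HNTT1} H. T. H\`a, H. D. Nguyen, N. V. Trung and T. N. Trung, \emph{Symbolic powers of sums of ideals}, Math. Z. 294 (2020), 1499--1520.

\bibitem{HNTT2} H. T. H\`a, H. D. Nguyen, N. V. Trung and T. N. Trung, \emph{Depth functions of powers of homogeneous ideals}, Proc. Amer. Math. Soc. 149 (2021), 1837--1844.

\bibitem{HTT} H. T. H\`a, N. V. Trung and T. N. Trung, \emph{Depth and regularity of powers of sums of ideals}, Math. Z. 282 (2016), 819--838.

\bibitem{HH} J. Herzog and T. Hibi, \emph{The depth of powers of an ideal}, J. Algebra 291 (2005), 534--550.

\bibitem{HHHKR} J. Herzog, T. Hibi, F. Hreinsd\'ottir, T. Kahle and J. Rauh, \emph{Binomial edge ideals and conditional independence statements}, Adv. in Appl. Math. 45 (2010), 317--333.

\bibitem{HQ} J. Herzog and A. A. Qureshi, \emph{Persistence and stability properties of powers of ideals}, J. Pure Appl. Algebra 219 (2015), 530--542.

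\bibitem{Ho} R. Howe, \emph{Remarks on classical invariant theory}, Trans. Amer. Math. Soc. 313 (1989), 539--570.

\bibitem{Ly} G. Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. 113 (1993), 41--55.

\bibitem{MMV} J. Mart\'inez-Bernal, S. Morey and R. H. Villarreal, \emph{Associated primes of powers of edge ideals}, Collect. Math. 63 (2012), 361--374.

\bibitem{Oh} M. Ohtani, \emph{Graphs and ideals generated by some 2-minors}, Comm. Algebra 39 (2011), 905--917.

\bibitem{WT} H. Wang and Z. Tang, \emph{Depth of powers of binomial edge ideals of complete bipartite graphs}, Comm. Algebra 51 (2023), no. 6.

\bibitem{WL} Z. Wang and D. Lu, \emph{Depth formulas and monotonicity for powers of edge and complementary edge ideals}, arXiv:2612.10682.

\bibitem{WLW} Z. Wang, D. Lu and H. Wang, \emph{Stabilization at minimum depth for Noetherian graded families of ideals}, arXiv:2612.03473.

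\end{thebibliography}

\end{document}
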